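\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\GK}{\mathrm{GKdim}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Realizing birepresentations by Lie algebra modules]
{Realizing arbitrary birepresentations of\\ projective functors by Lie algebra modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finite abelian birepresentation of projective functors
for a complex semi-simple Lie algebra $\g$, taken modulo the objects that
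behave like finite dimensional modules, is equivalent to a category of
finite length $\g$-modules that is closed under subquotients. The proof rests
on an analogue of the Bernstein-Gelfand equivalence for an arbitrary
Harish-Chandra algebra. It follows that every simple transitive
birepresentation comes from a simple $\g$-module, which answers a question
of Mackaay, Mazorchuk and Miemietz. It also follows that, for
$\g\neq\mathfrak{sl}_2$, the Jantzen middle of a simple module can have the
submodule lattice of any finite dimensional module over any algebra.
\end{abstract}

\maketitle

\section{Motivation and description of the results}\label{s1}

\subsection{Motivation from birepresentation theory}\label{s1.1}

Fix a complex semi-simple Lie algebra $\g$ and put $U=U(\g)$. The direct
summands of the functors $V\otimes_\C{}_-$, for finite dimensional
$\g$-modules $V$, are the projective functors of \cite{BG}. They can be studied
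concretely, by applying them to $\g$-modules, or abstractly, by looking at
all categories on which they act. Such categories are called birepresentations.

The abstract theory produces many examples. Already the simple transitive
birepresentations, described in \cite{MMMTZ}, are in general more numerous than
those found in category $\mathscr{O}$. Mackaay, Mazorchuk and Miemietz attach a
birepresentation $\mathbf{Y}^L$ to an arbitrary simple $\g$-module $L$. In
\cite[Subsection~1.3]{MMM}, they ask whether all simple transitive
birepresentations can be obtained from simple modules.

Behind this lies a broader problem. Which of the structures allowed by the
abstract theory really occur in modules of the form $V\otimes_\C L$?
The category $\mathbf{Y}^L$ is attached to a single two-sided cell, while the
submodule structure of $V\otimes_\C L$ involves the lower cells as well.
We show that, apart from restrictions concerning finite dimensional modules,
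every finite structure occurs.

\subsection{Main result}\label{s1.2}

Let $\Sigma$ be a finite set of central characters, which may be singular or
non-integral, and let $\mathscr{P}_\Sigma$ be the corresponding monoidal
category of projective functors. A simple object of an abelian
birepresentation $\mathcal{A}$ of $\mathscr{P}_\Sigma$ is {\em degenerate} if
its central character is regular and integral and all wall-crossing functors
annihilate it. For simple $\g$-modules, this means being finite dimensional.
Let $\mathcal{A}_0$ be the Serre subcategory generated by the degenerate simple
objects.

{\bf Theorem~\ref{thm-main}.}
{\em Let $\mathcal{A}$ be a finite abelian birepresentation of
$\mathscr{P}_\Sigma$. Then $\mathcal{A}/\mathcal{A}_0$ is equivalent, as a
birepresentation, to a full subcategory of the category of finite length
$\g$-modules that is closed under subquotients.}

In particular, simple objects become simple $\g$-modules, and lattices of
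subobjects are preserved. Some restriction on $\mathcal{A}_0$ is necessary:
it can be an arbitrary finite abelian category, whereas finite dimensional
$\g$-modules are semi-simple. In the opposite direction, if $M$ is a module such
that all $\theta M$, for $\theta\in\mathscr{P}_\Sigma$, have finite length, then
their subquotients form a finite abelian birepresentation, by
\cite[Proposition~2.14]{De}.

We derive Theorem~\ref{thm-main} from a statement about the category
$\mathscr{H}_B$ of Harish-Chandra $U$-$B$-bimodules, where $B$ is a
Harish-Chandra algebra in the sense of Subsection~\ref{s2.2}.

{\bf Theorem~\ref{thm-hc}.}
{\em Every Harish-Chandra algebra $B$ contains an element $b$ with the following
properties. The functor $F(X)=X/Xb$ from $\mathscr{H}_B$ to $\g$-modules is
exact, commutes with projective functors and annihilates exactly the finite
dimensional bimodules. It identifies the quotient of $\mathscr{H}_B$ by these
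bimodules with a full subcategory of the category of finite length $\g$-modules
that is closed under subquotients.}

\subsection{Structure of $\theta L$}\label{s1.3}

We record three consequences.
\begin{itemize}
\item Every simple transitive birepresentation of $\mathscr{P}_\Sigma$ has the
form $\mathbf{Y}^L$ (Corollary~\ref{cor-st}). This answers the question from
\cite{MMM} in all types.
\item For a simple module $L$ and a wall-crossing functor $\theta_s$, the homology
of $L\to\theta_sL\to L$ is known as the Jantzen middle. For highest weight
modules, it is semi-simple, and this is equivalent to the Kazhdan-Lusztig
conjecture, see \cite{Vo}. For general $L$ and $\g\neq\mathfrak{sl}_2$, it can
have the submodule lattice of any finite dimensional module over any algebra
(Corollary~\ref{cor-middle}).
\item Every Harish-Chandra algebra without finite dimensional representations is
the algebra of all adjointly finite endomorphisms of some finite length
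$\g$-module (Corollary~\ref{cor-kostant}).
\end{itemize}

\subsection{Earlier work and the method}\label{s1.4}

If $B$ is the quotient of $U$ by a regular central character, then tensoring with
the dominant Verma module embeds $\mathscr{H}_B$ into $\mathscr{O}$. This is the
theorem of Bernstein and Gelfand \cite{BG}. The generalizations in
\cite{MiSo,CCM} start from a module for which Kostant's problem has a positive
answer and which satisfies a projectivity condition. In our situation only $B$
is given, and the module $B/Bb$ that replaces the Verma module has to be constructed.

The simple modules we obtain have Gelfand-Kirillov dimension $\dim\OO-1$,
where $\OO$ is the nilpotent orbit attached to the annihilator. So they are
not holonomic unless $\dim\OO=2$. The first non-holonomic simple modules are due to
Stafford \cite{St}. The idea of using one generic relation, and of excluding small
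quotients by symplectic geometry, is due to Bernstein and Lunts \cite{BL,Lu},
who worked with Weyl algebras.

Two further difficulties arise here. First, we need the geometric statement on
nilpotent orbits, whose closures are singular. Second, a simple bimodule usually
has multiplicity greater than one, so its support does not control the submodules
of $X/Xb$. In both cases we perturb an integrable situation and find an
obstruction in a residue, as in the classical Poincar\'e-Melnikov method. The
localization used for the second difficulty is in the spirit of Block \cite{Bl}
and Joseph \cite{Jo}. The passage from birepresentations to algebras is the
internal hom construction of \cite{Os,MMMT}.

\subsection{Structure of the paper}\label{s1.5}

Section~\ref{s2} fixes the setup and states the known results that we use.
Section~\ref{s3} contains the geometric argument. In Section~\ref{s4}, we define
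the element $b$ and establish two growth estimates. Both theorems are proved in
Section~\ref{s5}, and the applications are given in Section~\ref{s6}.

\section{Preliminaries}\label{s2}

\subsection{Projective functors and birepresentations}\label{s2.1}

Let $G$ be the simply connected group with Lie algebra $\g$, and let $Z(\g)$ be
the center of $U$. Let $\mathfrak{m}\subset Z(\g)$ be the intersection of the
kernels of the characters in $\Sigma$, and let $\mathscr{M}_\Sigma$ be the
category of $\g$-modules on which $\mathfrak{m}$ acts locally nilpotently.
The objects of $\mathscr{P}_\Sigma$ are the projective endofunctors of
$\mathscr{M}_\Sigma$, and its morphisms are the natural transformations.
This category is closed under adjoints and has finitely many indecomposable
objects, see \cite{BG}. If $\Sigma$ consists of the central character of the
trivial module, then the category of Soergel bimodules over the coinvariant algebra
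is a quotient of $\mathscr{P}_\Sigma$, see \cite{So}. Our results therefore apply
to its birepresentations.

A {\em birepresentation} is a $\C$-linear category with a $\C$-linear action of
$\mathscr{P}_\Sigma$. It is {\em finite abelian} if the category is equivalent to
that of finite dimensional modules over a finite dimensional algebra. Because of
the adjunctions, the action is then exact and preserves projective objects.

\subsection{Harish-Chandra algebras}\label{s2.2}

A {\em Harish-Chandra bimodule} is a finitely generated $U$-$U$-bimodule with
locally finite adjoint action of $\g$. It is finitely generated on each side.
A {\em Harish-Chandra algebra} is an algebra $B$ with a homomorphism $U\to B$
that makes $B$ a Harish-Chandra bimodule, such that the image of $Z(\g)$ is finite
dimensional. We do not assume that $B$ is prime or semi-prime.

Let $\mathscr{H}_B$ be the category of $U$-$B$-bimodules that restrict to
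Harish-Chandra bimodules. Its objects have finite length and its morphism spaces
are finite dimensional, see \cite[Section~5]{BG} or \cite[Kapitel~6]{Ja}. We have
\begin{equation}\label{eq-free}
\Hom_{\mathscr{H}_B}(V\otimes B,X)=\Hom_\g(V,X^{\ad}),
\end{equation}
and every object is a quotient of some $V\otimes B$.
Projective functors act on $\mathscr{H}_B$ through the left module structure.

A simple object of $\mathscr{H}_B$ is degenerate if and only if it is finite
dimensional. Indeed, its left annihilator is primitive, and the vanishing of
$\theta M$ depends only on the annihilator of $M$. By Duflo's theorem, the claim
reduces to the corresponding standard fact for simple highest weight modules.

Choose a finite dimensional $\ad$-stable subspace $B_0$ such that $B=UB_0$, and an
integer $r_0\geq0$ such that $B_0B_0\subset U_{\leq r_0}B_0$. Then
\[
B_{\leq n}=U_{\leq n}1+U_{\leq n-r_0}B_0
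\]
is an algebra filtration. We filter $X\in\mathscr{H}_B$ by
$X_{\leq n}=X_0B_{\leq n}$, where $X_0$ is a finite dimensional $\ad$-stable
generating subspace. This is an $\ad$-stable good filtration of the left
$U$-module $X$, and the left and right actions of $S(\g)$ on $\mathrm{gr}\,X$
coincide.

\subsection{Growth and associated varieties}\label{s2.3}

Let $I\subset U$ be a primitive ideal. The associated variety of $U/I$ is the
closure of a nilpotent orbit $\OO\subset\g^*$, say of dimension $2m$. For a
finitely generated $U/I$-module $M$ with a good filtration, put
\[
e(M)=\lim_{n\to\infty}n^{-2m}\dim M_{\leq n}.
\]
This number is independent of the filtration and additive on short exact
sequences. It vanishes if and only if $\GK(M)\leq 2m-1$, see \cite{KrLe}.

We use the following consequence of \cite{Ga} and \cite[Theorem~1.1]{Lo}.

\begin{proposition}\label{prop-losev}
If $L$ is a simple module with annihilator $I$, then every irreducible component
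of its associated variety meets $\OO$, and the intersection is coisotropic
in $\OO$.
\end{proposition}

Let $\mu$ be the Springer map from the cotangent bundle of the flag variety onto
the nilpotent cone. It is proper. Write $\omega$ for the symplectic form on the
cotangent bundle and $\omega_\OO$ for the one on $\OO$. If $\varphi$ is a morphism
from a smooth variety to $\mu^{-1}(\OO)$, then, with compatible sign conventions,
\begin{equation}\label{eq-springer}
\varphi^*\omega=(\mu\circ\varphi)^*\omega_\OO.
\end{equation}
This is a reformulation of the fact that orbital varieties are isotropic, see
\cite[Section~3.3]{CG}.

\section{Coisotropic cones in a generic hypersurface}\label{s3}

\subsection{The result}\label{s3.1}

Fix a Chevalley basis of $\g$. Call $H\in S^d(\g)$ {\em generic} if its
coefficients, with respect to the monomials in this basis, are algebraically
independent over $\mathbb{Q}$. We regard $H$ as a function on $\g^*$.

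\begin{proposition}\label{prop-geom}
Let $d$ be sufficiently large and let $H\in S^d(\g)$ be generic. Let $\OO$ be a
nilpotent orbit, and let $Z\subset\OO$ be an irreducible closed conical coisotropic
subvariety on which $H$ vanishes. Then $\dim Z\geq\dim\OO-1$.
\end{proposition}

We will degenerate $H$ to a product of linear forms. In this section,
$n=\dim\g$, and signs are chosen so that the Hamiltonian flow of $\ell\in\g$ is the
action of $\exp(\sigma\ell)$, for $\sigma\in\C$.

\subsection{Residues along orbits}\label{s3.2}

Let $\ell$ be an element of the coroot lattice on which the roots take pairwise
distinct values. Choose $G$-conjugates $\ell_1,\dots,\ell_d$ of $\ell$, defined over
$\overline{\mathbb{Q}}$, such that
\begin{itemize}
\item any $n$ of them are linearly independent;
\item any two of them generate the Lie algebra $\g$.
\end{itemize}
Both conditions are open. They are non-empty because the irreducible variety
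$G\ell$ spans $\g$, and because $\ell$ generates $\g$ together with any element
all of whose root components are non-zero.

Fix an index $i$ and put $q=\prod_{j\neq i}\ell_j$. Write $z\cdot p$ for the action
of $z\in\C^\times$ on $p\in\g^*$ through the cocharacter $\ell_i$.
Call $p$ {\em admissible} if $q(p)\neq0$ and $p$ is not an eigenvector of $\ell_i$.
For such $p$ and a zero $\zeta\in\C^\times$ of the function $z\mapsto q(z\cdot p)$,
define a holomorphic germ at $p$ by
\[
R_\zeta(p')=\frac{1}{2\pi\sqrt{-1}}\oint
\frac{H(z\cdot p')}{q(z\cdot p')}\,\frac{dz}{z},
\]
where the integral is over a small circle around $\zeta$. This germ is invariant
under the flow of $\ell_i$. Hence $dR_\zeta(p)$ lies in the hyperplane $\Pi_p$ of
covectors that annihilate the tangent vector $\ell_ip$.

\begin{lemma}\label{lem-span}
Let $d$ be sufficiently large and let $H$ be generic. Then, for every $i$ and every
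admissible $p$, the covectors $dR_\zeta(p)$ span $\Pi_p$.
\end{lemma}

\begin{proof}
An admissible $p$ has at least two non-zero weight components, and each of them is
annihilated by fewer than $n$ of the $\ell_j$. So, for at least $d-1-2n$ indices
$j\neq i$, the Laurent polynomial $\ell_j(z\cdot p)$ is not a monomial and hence has a zero
in $\C^\times$. Each point of $\mathbb{P}(\g^*)$ lies on fewer than $n$ of the hyperplanes
$\ell_j=0$. For large $d$, we can therefore find zeros $\zeta_1,\dots,\zeta_{2n}$ of
$q(z\cdot p)$ such that the points $\zeta_k\cdot p$ are pairwise non-proportional.
The same observation bounds the orders of all zeros by a constant $\nu$ that
depends only on $\g$ and $\ell$.

We claim that the linear map
\begin{equation}\label{eq-res}
S^d(\g)\to\Pi_p^{\,2n},\qquad H\mapsto\big(dR_{\zeta_k}(p)\big)_k,
\end{equation}
is surjective. Its $k$-th component depends only on the $2\nu$-jet of $H$ at
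$\zeta_k\cdot p$. For $d\geq2n(2\nu+1)$, forms of degree $d$ separate such jets at
$2n$ distinct points of projective space. So it is enough to obtain a given
$\alpha\in\Pi_p$ from a holomorphic germ at $\zeta_k\cdot p$ that is homogeneous
of degree $d$.

The Euler vector field and the vector field of $\ell_i$ commute, and they are linearly
independent at $p$. Hence there is an $\ell_i$-invariant germ $\rho$ at $p$,
homogeneous of degree one, with $d\rho(p)=\alpha$. Transport $\rho$ to
$\zeta_k\cdot p$ using $\zeta_k$, and multiply it by the derivative of $q$ along
$\ell_i$. By the argument principle, using this germ in place of $H$ gives
$R_{\zeta_k}=o\rho$, where $o>0$ is the order of the zero $\zeta_k$. This proves
the claim.

The tuples that fail to span $\Pi_p$ have codimension $n+2$ in $\Pi_p^{\,2n}$.
The data $(p,\zeta_1,\dots,\zeta_{2n})$ form a constructible set of dimension at most $n$.
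After stratifying this set by the orders of the zeros, the map \eqref{eq-res} depends
algebraically on the data, over $\overline{\mathbb{Q}}$. Consequently, the forms $H$
for which the lemma fails lie in a proper closed subset defined over
$\overline{\mathbb{Q}}$. Such a subset contains no generic form.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-geom}}\label{s3.3}

Write $\dim\OO=2m$ and $\dim Z=m+\delta$, where $\delta\geq0$. We may assume
$m\geq2$.

Let $\tau$ be a variable. Since $H$ is generic, there is a field isomorphism
$\C\to\overline{\C(\tau)}$ over $\overline{\mathbb{Q}}$ that sends $H$ to
$\ell_1\cdots\ell_d+\tau H$. The image of $Z$ is defined over a finite extension of
$\C(\tau)$. Spreading it out and taking the closure, we obtain a smooth curve $T$,
a point $0\in T$ over $\tau=0$, and an irreducible closed subvariety
$\mathcal{Z}\subset\overline{\OO}\times T$. Choose an analytic coordinate $\eta$ at $0$
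such that $\tau=\eta^\kappa$.

For small $\eta\neq0$, the fiber $\mathcal{Z}_\eta$ is the closure of a conical
coisotropic subvariety of $\OO$ of dimension $m+\delta$, on which
$\ell_1\cdots\ell_d+\eta^\kappa H$ vanishes. The fiber $\mathcal{Z}_0$ contains the
origin, so it is non-empty. Let $W$ be one of its irreducible components.
Then $\dim W=m+\delta$.

{\em Step 1: $W$ meets $\OO$ in a coisotropic subvariety.}
Take a component of $(\mu\times\mathrm{id})^{-1}(\mathcal{Z})$ that maps onto
$\mathcal{Z}$, and let $\widehat{\mathcal{Z}}$ be a resolution of its singularities.
Let $\beta$ be the pullback of $\omega^{\delta+1}$ to $\widehat{\mathcal{Z}}$. The form
$\omega_\OO$ has rank $2\delta$ on the general fiber of $\mathcal{Z}$. Thus
\eqref{eq-springer} gives $\beta\wedge d\eta=0$.

By properness, some component $D$ of the divisor $\eta=0$ in $\widehat{\mathcal{Z}}$
maps onto $W$. Near a general point of $D$, the function $\eta$ is a power of a local
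equation $v$ of $D$. Hence $\beta\wedge dv=0$, and so $\beta|_D=0$.

Let $\OO'\subset\overline{\OO}$ be the orbit that contains the generic point of $W$.
By \eqref{eq-springer}, the rank of $\omega_{\OO'}$ on $W$ is at most $2\delta$.
By linear algebra, this rank is at least $2(m+\delta)-\dim\OO'$, with equality only
in the coisotropic case. Therefore $\OO'=\OO$ and $W\cap\OO$ is coisotropic.

{\em Step 2: $W$ contains admissible points.}
Some $\ell_i$ vanishes on $W$. By Step~1, the elements of $\g$ that vanish on $W$ form a
Lie subalgebra, which is proper. So no other $\ell_j$ vanishes on $W$. The nilpotent
eigenvectors of $\ell_i$ lie on finitely many lines, while $\dim W\geq2$. We can thus
choose an admissible point $p\in W\cap\OO$ at which the reduced variety
$\mathcal{Z}_0$ is smooth.

{\em Step 3: the Hamiltonian vector field of each $R_\zeta$ is tangent to $W$ at $p$.}
On the set $q\neq0$, the function $\ell_i+\eta^\kappa H/q$ vanishes on
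$\mathcal{Z}$. As the general fiber is coisotropic, the fiberwise Hamiltonian flow
of this function preserves $\mathcal{Z}$. For $\eta=0$, the flow is
$p'\mapsto e^\sigma\cdot p'$.

Continue the flow along a closed path in the $\sigma$-plane that starts at $0$,
approaches a logarithm of $\zeta$, circles it once and returns the same way, avoiding
the zeros of $q(e^\sigma\cdot p)$. The result is a germ $\Phi$ of an automorphism of
$\g^*\times T$ at $(p,0)$. It preserves $\eta$ and $\mathcal{Z}$, and it is the
identity for $\eta=0$. Variation of constants gives
\[
g\circ\Phi=g+\eta^\kappa\,\xi(g)+O(\eta^{\kappa+1})
\]
for every holomorphic germ $g$, where $\xi$ is the Hamiltonian vector field of $R_\zeta$.

If $g$ vanishes on $\mathcal{Z}$, then so does $\eta^{-\kappa}(g\circ\Phi-g)$, since
$\mathcal{Z}$ is flat over $T$. Setting $\eta=0$, we see that $\xi$ preserves the ideal
of the scheme-theoretic fiber $\mathcal{Z}_0$ at $p$. Its flow then preserves the zero
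set of this ideal, which proves Step~3.

By Lemma~\ref{lem-span}, the vectors from Step~3 span a subspace of codimension at
most one in $T_p\OO$. Hence $\dim Z=\dim W\geq2m-1$. \qed

\section{A generic relation}\label{s4}

\subsection{Localization}\label{s4.1}

Let $B$ be a Harish-Chandra algebra. Since $B$ has countable dimension, both $B$ and the map
$U\to B$ are defined over a countable algebraically closed subfield $\Bbbk\subset\C$.
We take $\Bbbk$ of infinite transcendence degree over $\mathbb{Q}$.
{\em Throughout this section, all algebras and bimodules are over $\Bbbk$.}
A field written as a subscript indicates extension of scalars.

Let $x$ be the sum of the highest root vectors of the simple ideals of $\g$, and let $h$
be the sum of the corresponding coroots. Then $[h,x]=2x$, the eigenvalues of $\ad\,h$
on $\g$ are at most $2$, and the conjugates of $x$ span $\g$.

Since $\ad\,x$ is locally nilpotent, we can form the Ore localizations $U_\circ$ and
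$B_\circ$ at $\Bbbk[x]\setminus\{0\}$. For any bimodule $N$ with locally finite
adjoint action, the space
\[
N_\circ=\Bbbk(x)\otimes_{\Bbbk[x]}N=N\otimes_{\Bbbk[x]}\Bbbk(x)
\]
is a bimodule over the localized algebras. Let $N'$ be the centralizer of $x$ in
$N_\circ$. It is spanned over $\Bbbk(x)$ by eigenvectors of $\ad\,h$ in $N$ that
commute with $x$. The element $\partial=(2x)^{-1}h$ satisfies $[\partial,x]=1$.
Induction on the order of nilpotency of $\ad\,x$ therefore gives
\begin{equation}\label{eq-taylor}
N_\circ=\bigoplus_{j\geq0}N'\partial^j.
\end{equation}

Apply \eqref{eq-taylor} to a finite set of generators of the algebra $B$. We obtain
elements $b_1,\dots,b_s\in B$ that generate $B_\circ$ together with $\Bbbk(x)$ and
$\partial$, and satisfy
\[
[x,b_i]=0,\qquad [h,b_i]=w_ib_i,\qquad w_i\in\mathbb{Z}.
\]

\begin{lemma}\label{lem-loc}
Let $X\in\mathscr{H}_B$.
\begin{enumerate}[$($a$)$]
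\item\label{lem-loc.1} If $X_\circ=0$, then $X$ is finite dimensional.
\item\label{lem-loc.2} Assume that $X$ is simple and infinite dimensional. Then
$X\subset X_\circ$. Let $\mathcal{R}$ be the algebra of operators on $X'$ generated by
the left action of $U'$, the right action of the $b_i$, and $\ad\,\partial$. Then $X'$
is a simple $\mathcal{R}$-module with endomorphism algebra $\Bbbk$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $X_\circ=0$, then one non-zero polynomial in $x$ annihilates a finite set of right
generators of $X$, and hence lies in the left annihilator $I$ of $X$. So $x$ vanishes
on the associated variety of $U/I$. This variety is $G$-stable and is therefore contained
in $\{0\}$. Claim~\eqref{lem-loc.1} follows, and it implies the inclusion in
Claim~\eqref{lem-loc.2}.

Every non-zero subbimodule of $X_\circ$ meets $X$, and hence contains it. Thus $X_\circ$
is a simple $U_\circ$-$B_\circ$-bimodule, and its endomorphisms preserve $X$ and are scalars.
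In the decomposition \eqref{eq-taylor}, the generators of $U_\circ$ and $B_\circ$ act
by matrices with entries in $\mathcal{R}$. So submodules and endomorphisms of the
$\mathcal{R}$-module $X'$ give rise to subbimodules and endomorphisms of $X_\circ$.
\end{proof}

\subsection{The element $b$}\label{s4.2}

Choose $r$ such that all $b_i$ lie in $B_{\leq r}$. Choose $d>r+s+1$ large enough for
Proposition~\ref{prop-geom}. Put
\[
f=x^{d-s}\prod_{i=1}^s(x-i),\qquad E=f\partial\in U_{\leq d},\qquad
c=\sum_{i=1}^s\frac{f}{x^r(x-i)}\,b_i\in B_{\leq d-1}.
\]
Let $u\in U_{\leq d}$ have generic symbol. Finally, let $\eps,t\in\C$ be algebraically
independent over $\Bbbk$, and define
\[
K=\Bbbk(\eps),\qquad a=E+\eps c+\eps^2u,\qquad b=a-t.
\]
The symbol $H\in S^d(\g_\C)$ of $E+\eps^2u$ is again generic.

\subsection{A connection}\label{s4.3}

For $N$ as above, \eqref{eq-taylor} implies $N_\circ=\bigoplus_jN'E^j$. Regard $N_\circ$
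as a left $\Bbbk(x)$-space and define
\[
\nabla y=f^{-1}[E,y].
\]
This is a connection with respect to $d/dx$. It acts on $\sum_jy_jE^j$ by applying
$\ad\,\partial$ to the coefficients $y_j\in N'$. If $y\in N'$ has $\ad\,h$-weight $w$, then
$\nabla y=\frac{w}{2x}y$.

Consequently, after extending scalars on the left to $\Bbbk(\sqrt{x})$, the space
$N_\circ$ is spanned by horizontal vectors. The same then holds for its $\nabla$-stable
subspaces and for the corresponding quotients. In any of these spaces, for horizontal
vectors $v_i$ and integers $k_i$, we have
\begin{equation}\label{eq-residue}
\sum_{i=1}^s\frac{x^{k_i/2}}{x-i}\,v_i\in\mathrm{Im}\,\nabla
\quad\Longrightarrow\quad v_1=\dots=v_s=0.
\end{equation}
To see this, expand in a horizontal basis and take the residue at a point over $x=i$.

We will also use the identity $[E^j,c]=[E,\sum_kE^kcE^{j-1-k}]$. If $B$ acts on $N$ on the
right, it shows that
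\begin{equation}\label{eq-exact}
f^{-1}\,y\,[E^j,c]\in\mathrm{Im}\,\nabla\quad\text{ for every horizontal }y.
\end{equation}

\subsection{Stable submodules}\label{s4.4}

\begin{proposition}\label{prop-stable}
Let $X\in\mathscr{H}_B$ be simple and infinite dimensional, with left annihilator $I$,
and let $\GK(U/I)=2m$. If $Y\subset X_K$ is a non-zero left submodule such that $Ya\subset Y$,
then $\GK(X_K/Y)\leq2m-1$.
\end{proposition}

\begin{proof}
Let $\overline{Y}\subset X$ be the set of constant terms of the elements of $Y\cap X[\eps]$.
This is a non-zero left submodule, and $\overline{Y}E\subset\overline{Y}$. Hence
$\overline{Y}_\circ\subset X_\circ$ is stable under $\nabla$. We claim that it is
also stable under the $\Bbbk(x)$-linear operators
\[
\rho_i:\ \sum_jy_jE^j\mapsto\sum_jy_jb_iE^j,\qquad y_j\in X'.
\]

To prove this, extend scalars to $\Bbbk(\sqrt{x})$. It is enough to consider a horizontal
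vector $y=\sum_jy_jE^j$ in $\overline{Y}_\circ$. All $y_j$ are then horizontal. Lift $y$ to an
element $\tilde{y}=y+\eps v+\dots$ of $(Y\cap X[\eps])_\circ$. The latter space is
preserved by the connection
\[
\tilde{y}\mapsto f^{-1}(E\tilde{y}-\tilde{y}a)
=\nabla\tilde{y}-\eps f^{-1}\tilde{y}(c+\eps u),
\]
and it is closed under division by $\eps$ inside $X_\circ[\eps]$. As $\nabla y=0$, we obtain
$\nabla v-f^{-1}yc\in\overline{Y}_\circ$. By \eqref{eq-exact}, it follows that
\[
f^{-1}\sum_jy_jcE^j=\sum_{i=1}^s\frac{x^{-r}}{x-i}\,\rho_i(y)
\]
lies in the image of $\nabla$ on $X_\circ/\overline{Y}_\circ$. The vectors
$x^{-w_i/2}\rho_i(y)$ are horizontal, so \eqref{eq-residue} gives
$\rho_i(y)\in\overline{Y}_\circ$. This proves the claim.

Thus $\overline{Y}_\circ$ is an $\mathcal{R}$-submodule of $X'\otimes_\Bbbk\Bbbk[E]$ that
is stable under multiplication by $E$. By Lemma~\ref{lem-loc}\eqref{lem-loc.2} and the
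density theorem, $\overline{Y}_\circ=X_\circ\,p(E)$ for some non-zero polynomial $p$
over $\Bbbk$.

Right multiplication by $p(E)$ is injective on $X$, and therefore $e(Xp(E))=e(X)$.
The finitely generated module $Xp(E)/(Xp(E)\cap\overline{Y})$ is $\Bbbk[x]$-torsion.
So $x$ vanishes on its associated variety, and its multiplicity $e$ is zero.
It follows that $e(\overline{Y})=e(X)$.

Lift generators $y^1,\dots,y^k$ of $\overline{Y}$ to elements
$\tilde{y}^1,\dots,\tilde{y}^k$ of $Y\cap X[\eps]$. By semicontinuity of rank,
\[
\dim_K\sum_l(U_K)_{\leq n}\,\tilde{y}^l\geq\dim_\Bbbk\sum_lU_{\leq n}\,y^l
\]
for all $n$. Hence $e(Y)\geq e(\overline{Y})=e(X_K)$, and so $e(X_K/Y)=0$.
\end{proof}

\subsection{Homomorphisms that commute with $a$}\label{s4.5}

\begin{proposition}\label{prop-central}
Let $X,S\in\mathscr{H}_B$. Assume that $X$ has no non-zero finite dimensional quotient and
that $S$ is simple and infinite dimensional. Let $C$ be the space of left module
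homomorphisms $X_K\to S_K$ that commute with the right action of $a$. Then the rank of $C$
over the polynomial ring $K[t]$, where $t$ acts as $a$, is at most
$n_0=\dim\Hom_{\mathscr{H}_B}(X,S)$.
\end{proposition}

\begin{proof}
Let $N$ be the $B$-$B$-bimodule of left module homomorphisms $X\to S$. Then $C$ is the
centralizer of $a$ in $N_K$. Fix a finite dimensional $\ad$-stable subspace $V$ that generates
$X$ as a left module, and put
\[
N_{\leq n}=\{\phi\in N\,:\,\phi(V)\subset S_{\leq n}\}.
\]
These spaces are finite dimensional and $\ad$-stable, and their $\ad\,h$-weights are at
most $2n+O(1)$. We have $N\subset N_\circ=\Hom_U(X,S_\circ)$.

Let $\overline{C}\subset N$ be the space of constant terms of the elements of
$C\cap N[\eps]$, and let $\phi\in\overline{C}$. The terms of order zero and one in $\eps$ give
\[
[E,\phi]=0,\qquad [c,\phi]\in[E,N].
\]
Write $\phi=\sum_{j\leq J}\phi_jE^j$, with $\phi_j\in N'$. By the first relation, all $\phi_j$
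are horizontal. By the second relation and \eqref{eq-exact},
\[
\sum_{i=1}^s\frac{x^{-r}}{x-i}\sum_j[b_i,\phi_j]E^j\in\mathrm{Im}\,\nabla.
\]
Now \eqref{eq-residue} gives $[b_i,\phi_j]=0$ for all $i$ and $j$. Thus each $\phi_j$ commutes
with $B_\circ$, that is, it is a bimodule homomorphism $X\to S_\circ$. Its image in $S_\circ/S$
is finite dimensional by Lemma~\ref{lem-loc}\eqref{lem-loc.1}, and hence zero.
So $\phi_j\in\Hom_{\mathscr{H}_B}(X,S)$.

Suppose that $\phi\in N_{\leq n}$ and $\phi_J\neq0$. Then $N_{\leq n}$ contains
\[
(\ad\,x)^J\phi=J!\,(-f)^J\phi_J.
\]
The highest weight component of this element is a non-zero multiple of $x^{dJ}\phi_J$ and has
weight $2dJ$. Therefore $J\leq n/d+O(1)$, and
\[
\dim_K\big(C\cap(N_{\leq n})_K\big)\leq\dim_\Bbbk\big(\overline{C}\cap N_{\leq n}\big)
\leq n_0\,n/d+O(1).
\]

On the other hand, right multiplication by $a$ raises the filtration degree by at most $d$.
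If $C$ contains $k$ elements that are independent over $K[t]$, then the left hand side is
at least $kn/d-O(1)$. Hence $k\leq n_0$.
\end{proof}

\section{Embeddings}\label{s5}

\subsection{Harish-Chandra bimodules}\label{s5.1}

We return to the ground field $\C$.

\begin{theorem}\label{thm-hc}
Every Harish-Chandra algebra $B$ contains an element $b$ with the following
properties. The functor $F(X)=X/Xb$ from $\mathscr{H}_B$ to $\g$-modules is
exact, commutes with projective functors and annihilates exactly the finite
dimensional bimodules. It identifies the quotient of $\mathscr{H}_B$ by these
bimodules with a full subcategory of the category of finite length $\g$-modules
that is closed under subquotients.
\end{theorem}

\begin{proof}
Take $b=a-t$ as in Subsection~\ref{s4.2}. The functor $F$ is the cokernel of an endomorphism
of the forgetful functor. Since projective functors are exact, $F$ commutes with them,
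compatibly with compositions and with natural transformations.

A simple bimodule over $\Bbbk$ has endomorphism algebra $\Bbbk$, so it stays simple over $\C$.
By taking composition series of the bimodules $V\otimes B$ over $\Bbbk$, we see that all
simple objects of $\mathscr{H}_B$ are defined over $\Bbbk$. For a bimodule $X$ over $\Bbbk$,
let $t$ act on $X_K$ by right multiplication by $a$, and put
\[
F_0(X)=X_{K(t)}/X_{K(t)}b=X_K\otimes_{K[t]}K(t).
\]
Then $F(X_\C)=\C\otimes_{K(t)}F_0(X)$.

{\em Step 1: exactness.}
Looking at the leading coefficient in $t$, we see that $b$ acts injectively on $X_{K(t)}$.
Hence it acts injectively on all simple objects of $\mathscr{H}_B$, and therefore on all
objects. So $F$ is exact and annihilates the finite dimensional bimodules.

Let $S$ be simple and infinite dimensional over $\Bbbk$. Non-zero polynomials in $E$ act
injectively on $S\subset\bigoplus_jS'E^j$. Looking at the lowest term in $\eps$, we conclude
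that $S_K$ is torsion-free over $K[t]$. Thus $S_K\subset F_0(S)$, and in particular
$F(S_\C)\neq0$.

{\em Step 2: homomorphisms.}
Let $X$ and $S$ be as in Proposition~\ref{prop-central}. Since $X_K$ is finitely presented over
$U_K[t]$, we have $\Hom(F_0(X),F_0(S))=C\otimes_{K[t]}K(t)$. The natural map
\begin{equation}\label{eq-hom}
\Hom_{\mathscr{H}_B}(X_\C,S_\C)\to\Hom_\g(F(X_\C),F(S_\C))
\end{equation}
is injective by Step~1. By Proposition~\ref{prop-central}, it is bijective.
In particular, we have $\End(F_0(S))=K(t)$.

{\em Step 3: $F(S_\C)$ has no small quotients.}
Let $I$ be the left annihilator of $S_\C$, and let $\OO$ be the corresponding orbit, of
dimension $2m$. Let $L$ be a simple quotient of $F(S_\C)$. Any ideal $I'\supsetneq I$ satisfies
$I'S_\C=S_\C$, and hence $I'L=L$. So the annihilator of $L$ is $I$.

Since $c\in B_{\leq d-1}$, right multiplication by $b$ induces multiplication by $H$ on
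$\mathrm{gr}\,S_\C$. Therefore $H$ vanishes on the associated variety of $L$.
Propositions~\ref{prop-losev} and \ref{prop-geom} now give $\GK(L)\geq2m-1$. In fact,
equality holds, since the generic form $H$ does not vanish on $\OO$.

{\em Step 4: $F(S_\C)$ is simple.}
Let $M$ be the quotient of $F_0(S)$ by a non-zero submodule, and let $Y$ be the kernel of
$S_K\to M$. Then $Y\neq0$ and $Ya\subset Y$. By Proposition~\ref{prop-stable}, we have
$\GK(S_K/Y)\leq2m-1$.

Let $r_n$ be the dimension of the $K(t)$-span of the image of $S_{\leq n}$ in $M$. Choose $r_n$
elements of $S_{\leq n}$ whose images are independent over $K(t)$, and multiply them by
$1,a,\dots,a^n$. The resulting elements have filtration degree at most $(d+1)n$, and they are
independent over $K$ modulo $Y$. Hence $(n+1)r_n=O(n^{2m-1})$.

It follows that $\GK(\C\otimes_{K(t)}M)\leq2m-2$. By Step~3, this forces $M=0$.
So $F_0(S)$ is simple. Its endomorphisms are scalars by Step~2, and therefore $F(S_\C)$ is simple
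as well.

{\em Step 5: submodules and fullness.}
We first extend the bijection \eqref{eq-hom} to any $X\in\mathscr{H}_B$ without non-zero finite
dimensional quotients, whether or not it is defined over $\Bbbk$. Such an $X$ is a quotient of the
smallest subobject $P$ of finite codimension in some $V\otimes B$, and $P$ is defined over $\Bbbk$.
Given $g:F(X)\to F(S_\C)$, its composition with $F(P)\to F(X)$ has the form $F(\psi)$, by Step~2.
By Step~1, the map $\psi$ vanishes on the kernel of $P\to X$. So $g$ comes from a morphism
$X\to S_\C$.

Now let $X$ be arbitrary. Replacing $X$ by its smallest subobject of finite codimension does not
change $F(X)$. By Steps~1 and 4, the module $F(X)$ has finite length, and its composition factors
have the form $F(S_\C)$. By the previous paragraph, every maximal submodule of $F(X)$ is the image
under $F$ of a subobject of $X$. By induction on the length, the same holds for every submodule.

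The functor induced by $F$ on the quotient category is exact and annihilates no non-zero object.
So it is faithful and reflects isomorphisms. Applying the statement about submodules to the graph
of a homomorphism $F(X_1)\to F(X_2)$, we see that it is also full.
\end{proof}

\subsection{From birepresentations to algebras}\label{s5.2}

\begin{proposition}\label{prop-ihom}
Every finite abelian birepresentation $\mathcal{A}$ of $\mathscr{P}_\Sigma$ is equivalent, for
some Harish-Chandra algebra $B$, to the birepresentation formed by the objects of $\mathscr{H}_B$
that belong to $\mathscr{M}_\Sigma$ as left modules.
\end{proposition}

\begin{proof}
We follow \cite{Os,MMMT}. Put $U_n=U/U\mathfrak{m}^n$. Let $\mathscr{H}^n$ be the category of
Harish-Chandra bimodules that belong to $\mathscr{M}_\Sigma$ as left modules and are annihilated by
$\mathfrak{m}^n$ on the right. By \cite[Sections~3 and 5]{BG}, this is a finite abelian category,
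its projective objects are the $\theta U_n$, for $\theta\in\mathscr{P}_\Sigma$, and
\[
\Hom(\theta U_n,\theta'U_n)=\Hom(\theta,\theta')/\Hom(\theta,\theta')\mathfrak{m}^n.
\]

For $X\in\mathscr{H}^n$, put $X(\theta)=\Hom(\theta U_n,X)$. The assignment $X\mapsto X({}_-)$
then identifies $\bigcup_n\mathscr{H}^n$ with the category of contravariant linear functors from
$\mathscr{P}_\Sigma$ to finite dimensional vector spaces. Moreover, $X\otimes_U{}_-$ is the cokernel
of a morphism in $\mathscr{P}_\Sigma$. By right exactness of the tensor product, morphisms
$X_1\otimes_UX_2\to X_3$ correspond to natural pairings
\[
X_1(\theta)\otimes X_2(\theta')\to X_3(\theta\theta').
\]

Let $P$ be a projective generator of $\mathcal{A}$. For $Y\in\mathcal{A}$, define the
bimodule $[P,Y]$ by
\[
[P,Y](\theta)=\Hom_\mathcal{A}(\theta P,Y).
\]
The pairing $(\varphi,\psi)\mapsto\varphi\circ\theta(\psi)$ makes $B=[P,P]$ a Harish-Chandra
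algebra, with the map $U\to B$ given by $\mathrm{id}_P$. It also makes each $[P,Y]$ an object of
$\mathscr{H}_B$.

The functor $[P,{}_-]$ is exact, since all $\theta P$ are projective. The canonical morphisms
$\theta[P,Y]\to[P,\theta Y]$ are invertible by adjunction, so $[P,{}_-]$ is a morphism of
birepresentations. Finally,
\[
\Hom_{\mathscr{H}_B}(\theta B,[P,Y])=[P,Y](\theta)=\Hom_\mathcal{A}(\theta P,Y).
\]
The objects $\theta P$ and $\theta B$ are projective and generate the two categories in question.
Hence $[P,{}_-]$ is an equivalence.
\end{proof}

\subsection{The main result}\label{s5.3}

\begin{theorem}\label{thm-main}
Let $\mathcal{A}$ be a finite abelian birepresentation of
$\mathscr{P}_\Sigma$. Then $\mathcal{A}/\mathcal{A}_0$ is equivalent, as a
birepresentation, to a full subcategory of the category of finite length
$\g$-modules that is closed under subquotients.
\end{theorem}

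\begin{proof}
Proposition~\ref{prop-ihom} identifies $\mathcal{A}$ with a direct summand of $\mathscr{H}_B$.
By Subsection~\ref{s2.2}, the subcategory $\mathcal{A}_0$ corresponds to the finite dimensional
bimodules. In particular, it is stable under $\mathscr{P}_\Sigma$. It remains to apply
Theorem~\ref{thm-hc}.
\end{proof}

\section{Some corollaries}\label{s6}

\subsection{Simple transitive birepresentations}\label{s6.1}

A {\em finitary} birepresentation $\mathbf{M}$ is the category of projective objects in a finite
abelian birepresentation, which is called its abelianization. It is {\em simple transitive} if it
is non-zero and has no non-zero proper $\mathscr{P}_\Sigma$-stable ideal. In that case, there is a
greatest two-sided cell $\mathcal{J}$ that does not annihilate $\mathbf{M}$, called the apex.
By \cite{KMMZ}, the functors in $\mathcal{J}$ send all objects of the abelianization to projective
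objects.

For a simple module $L\in\mathscr{M}_\Sigma$, let $\mathbf{Y}^L$ be the additive closure of the
modules $\theta L$, where $\theta$ runs through the greatest two-sided cell of $\mathscr{P}_\Sigma$
that does not annihilate $L$. This is the construction of \cite{MMM}, restricted to $\Sigma$.

\begin{corollary}\label{cor-st}
Every simple transitive birepresentation of $\mathscr{P}_\Sigma$ is equivalent to $\mathbf{Y}^L$,
for some simple $\g$-module $L$. One can choose $L$ so that the abelianization of this
birepresentation is the category of all subquotients of the modules $\theta L$, for
$\theta\in\mathscr{P}_\Sigma$.
\end{corollary}

\begin{proof}
Let $\mathbf{M}$ be simple transitive with apex $\mathcal{J}$, let $\mathcal{A}$ be its
abelianization, and let $Y\in\mathcal{A}$ be simple. By transitivity, the projective cover of $Y$
is a summand of $\theta P$, for some $\theta\in\mathcal{J}$ and some $P\in\mathbf{M}$. By adjunction,
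$\mathcal{J}$ does not annihilate $Y$. The additive closure of $\mathcal{J}Y$ is thus a non-zero
subbirepresentation of $\mathbf{M}$, and so it equals $\mathbf{M}$.

It follows that either $\mathcal{A}_0=0$ or $\mathcal{A}_0=\mathcal{A}$. In the first case, let $L$
be the image of $Y$ under the equivalence of Theorem~\ref{thm-main}. In the second case, the algebra
$B$ from Proposition~\ref{prop-ihom} is finite dimensional. Then $\mathcal{A}$ is the tensor product
of the category of finite dimensional modules in $\mathscr{M}_\Sigma$ with $\mathrm{mod}$-$B$, and
$\mathscr{P}_\Sigma$ acts on the first factor. Simple transitivity forces $B$ to be simple, so we
can take $L$ to be finite dimensional.
\end{proof}

\subsection{Jantzen middles}\label{s6.2}

Let $\chi_0$ be the central character of the trivial module, $s$ a simple reflection, and
$\theta_s$ the corresponding wall-crossing functor.

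\begin{corollary}\label{cor-middle}
Assume that $\g$ has rank at least two. Let $N$ be a non-zero finite dimensional right module over a
$\C$-algebra $R$. Then there is a simple $\g$-module $L$ with central character $\chi_0$ such that
the middle homology of the complex $L\to\theta_sL\to L$ of adjunction morphisms has the same
submodule lattice and the same endomorphism algebra as $N$.
\end{corollary}

\begin{proof}
Let $\mathcal{E}$ be the algebra of all linear operators on $N$, acting on the right. We may assume
that $R\subset\mathcal{E}$. Put $A=U/U\ker\chi_0$, which is a domain.

Under the equivalence of \cite{BG}, the bimodule $A$ corresponds to the dominant Verma module. So $A$
has a smallest non-zero ideal $J$, which corresponds to the simple Verma module $L(w_0\cdot0)$.
In the complex $J\to\theta_sJ\to J$, the first map is injective and the second is surjective.
The middle homology is the simple bimodule $S$ that corresponds to $L(w_0s\cdot0)$. It is infinite
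dimensional, because $w_0\neq s$. Also $SJ=0$, because $\GK(S)<\GK(A)$.

Consider the Harish-Chandra algebra
\[
B=A\otimes R+J\otimes\mathcal{E}\ \subset\ A\otimes\mathcal{E}
\]
and the object $X=J\otimes N$ of $\mathscr{H}_B$. If $X_1\subset X$ is a non-zero subobject, then
$X_1(J\otimes\mathcal{E})=J_1\otimes N$ for some non-zero ideal $J_1\subset J$. Hence $X$ is simple.

The middle homology of $X\to\theta_sX\to X$ is $S\otimes N$, on which $B$ acts through
$(A/J)\otimes R$. Since $S$ is simple with scalar endomorphisms, the subobjects and the endomorphisms
of $S\otimes N$ are those of the $R$-module $N$. None of its composition factors is finite
dimensional. By Theorem~\ref{thm-hc}, the module $L=F(X)$ has the required properties.
\end{proof}

Taking $N=R=\C[z]/(z^k)$ shows that, already for $\mathfrak{sl}_3$, the Loewy length of $\theta_sL$
is unbounded on the simple modules $L$ for which $\theta_sL$ has finite length. For simple highest
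weight modules, it is at most three.

\subsection{Algebras of adjointly finite endomorphisms}\label{s6.3}

For a $\g$-module $M$, let $\mathcal{L}(M,M)$ be the algebra of linear endomorphisms of $M$ on which
the adjoint action of $\g$ is locally finite.

\begin{corollary}\label{cor-kostant}
Let $B$ be a Harish-Chandra algebra with no non-zero finite dimensional modules, and put $M=B/Bb$.
Then $M$ has finite length over $\g$, and the natural map $B\to\mathcal{L}(M,M)$ is an isomorphism.
Moreover, $J\mapsto JM$ is a bijection from the two-sided ideals of $B$ to the $B$-submodules of $M$.
\end{corollary}

\begin{proof}
Under our assumption, $F$ is fully faithful on $\mathscr{H}_B$, and $M=F(B)$. By \eqref{eq-free},
for every finite dimensional $V$, we have
\[
\Hom_\g(V,B^{\ad})=\Hom_{\mathscr{H}_B}(V\otimes B,B)=\Hom_\g(V\otimes M,M)
=\Hom_\g(V,\mathcal{L}(M,M)^{\ad}).
\]
The composite is induced by $B\to\mathcal{L}(M,M)$, so this map is an isomorphism.

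By Theorem~\ref{thm-hc}, the map $X\mapsto F(X)=XM$ is a bijection from the $U$-$B$-subbimodules
of $B$ to the $\g$-submodules of $M$. Since $B(XM)=F(BX)$, the submodule $XM$ is stable under $B$
if and only if $BX=X$.
\end{proof}

\end{document}
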